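\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}

\title{Korevaar's theorem in higher dimensions\\ and a problem of Chui and Zhong}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D\subset\R^d$, $d\geq2$, be a bounded domain with connected complement, and let
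\[
        U_X(x)=\sum_{j=1}^N\Phi(x-x_j),\qquad x_j\in\partial D,
\]
be the potential of $N$ unit charges on its boundary. We prove that, up to additive constants, these potentials approximate every harmonic function in $D$, with an error $O(N^{-a})$ on each compact subset. No regularity of $\partial D$ is assumed. For finitely many disjoint domains we determine exactly which harmonic functions are approximable, which answers a question of Chui and Zhong. We also show that $N$ charges on any such boundary between the spheres of radii $1$ and $R$ can screen the ball of radius $r<1$ with error
\[
        N^{-\log(1/r)/\log R+o(1)},
\]
and that the exponent is best possible for this class. The tools are a one-sided estimate for neutral potentials, a lemma on sums of a continuum, and a barrier built from zonal harmonics.
\end{abstract}

\section{Introduction}

Let $d\geq2$, and let $\Phi$ be the radial fundamental solution of $-\Delta\Phi=\delta_0$: a positive multiple of $\log(1/|x|)$ if $d=2$, and of $|x|^{2-d}$ if $d\geq3$. For a bounded open set $D\subset\R^d$ and a configuration $X=(x_1,\ldots,x_N)$ of points of $\partial D$, set
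\[
        U_X(x)=\sum_{j=1}^N\Phi(x-x_j).
\]
Every coefficient equals $1$, so only the number and the positions of the charges are free. The problem is to find the harmonic functions in $D$ which are limits of functions $U_X-c$.

In the plane this amounts to approximation by polynomials whose zeros lie on $\partial D$. MacLane \cite{MacLane} solved the problem for rectifiable Jordan curves. Korevaar \cite{Korevaar} proved in 1964 that, in an arbitrary bounded simply connected domain, every harmonic function is such a limit. For several disjoint analytic Jordan curves, Chui and Korevaar \cite{ChuiKorevaar} found that the answer depends on the harmonic measures of the curves at infinity. Later work in the plane includes Borodin's theorem on disconnected sets \cite{Borodin2016}; see the survey \cite{BorodinShklyaev}. In $\R^3$, Piele \cite{Piele1973,Piele1974} obtained the analogue of Korevaar's theorem for one domain with a sufficiently smooth boundary. We know of no earlier proof for arbitrary boundaries in any dimension $d\geq3$. Chui and Zhong \cite{ChuiZhong} ask for an extension to finite unions of disjoint bounded domains in $\R^3$, and whether the condition on harmonic measures has an analogue there.

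We prove Korevaar's theorem in every dimension, without any smoothness assumption and with a power rate of convergence. We answer the question of Chui and Zhong in the same generality. Finally, we find the exact exponent in the rate at which a boundary of arbitrary shape, confined to a given spherical shell, can screen a ball inside it.

These questions differ from the approximation of the equilibrium measure by $N$ charges of size $1/N$. For that problem Korevaar and Monterie \cite{KorevaarMonterie} showed that the Fekete points of a convex or $C^{1,\alpha}$ conductor give an error $O(N^{-1/(d-1)})$ away from the boundary when $d\geq3$. With unit charges this bound is multiplied by $N$ and tends to infinity. In their normalization we need an error $o(1/N)$.

The approximation results rest on two facts. First, if the potential of a measure in $D$ of total mass zero has a small upper bound on $\partial D$, then its absolute value is also small there. By duality, this yields approximation with positive real weights of controlled total mass. Second, connectedness of the boundary allows real weights to be replaced by integers with no error at all in any prescribed finite set of moments. For the lower bound we cut a thin equatorial slit into a ball. One harmonic function keeps the charges off the bottom of the slit. A second one takes only two values on the rest of the boundary, and its sum over the charges cannot vanish.

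The exact statements are as follows. We write $B_\rho=\{x:|x|<\rho\}$.

\begin{definition}
A \emph{conductor} is a bounded connected open subset of $\R^d$ with connected complement. A harmonic function $f$ in a bounded open set $D$ is \emph{approximable} if there are configurations $X_n$ on $\partial D$ and real numbers $c_n$ such that $U_{X_n}-c_n\to f$ locally uniformly in $D$. For compact $K\subset D$ put
\[
        [u]_K=\min_{c\in\R}\max_K|u-c|,
        \qquad
        e_N(f;K,D)=\inf_{X\in(\partial D)^N}[U_X-f]_K.
\]
For $0<r<1<R$ put
\[
        S_{r,R}(N)=\sup\{e_N(0;\overline B_r,D):
        D\text{ is a conductor and }B_1\subset D\subset B_R\}.
\]
A \emph{neutral measure} in $D$ is a finite signed measure $\nu$ of total mass zero with compact support in $D$. Its potential is $h_\nu=\Phi*\nu$.
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $d\geq2$.
\begin{enumerate}
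\item[\rm(a)] Let $D$ be a conductor and let $K\subset D$ be compact. There is $a=a(K,D)>0$ such that
\[
        e_N(f;K,D)=O(N^{-a})
\]
for every harmonic function $f$ in $D$. In particular, every such $f$ is approximable.

\item[\rm(b)] Let $D$ be the union of pairwise disjoint conductors $D_1,\ldots,D_k$. A harmonic function $f$ in $D$ is approximable if and only if
\begin{equation}\label{eq:criterion}
        \int f\,d\nu\in\Z
        \quad\text{for every neutral measure $\nu$ in $D$ with }
        h_\nu(\partial D)\subset\Z.
\end{equation}
Every harmonic function becomes approximable after a suitable constant is added on each $D_j$.

Let $\omega_1,\ldots,\omega_p$ be the masses which the equilibrium probability measure of $\overline D$ gives to the components of $\partial D$. If they are linearly independent over $\Q$, then every harmonic function in $D$ is approximable. The converse holds if the $D_j$ have disjoint closures and real-analytic boundaries.

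\item[\rm(c)] For $0<r<1<R$,
\[
        S_{r,R}(N)=N^{-\sigma+o(1)}\quad(N\to\infty),
        \qquad
        \sigma=\frac{\log(1/r)}{\log R}.
\]
\end{enumerate}
\end{theorem}

\section{Preliminaries and normalizations}

All functions and measures are real, and $\|\nu\|$ is the total variation of $\nu$. The letters $C,c$ denote positive constants which may depend on the fixed data of the statement at hand, but never on $N$, on $\nu$, or on a degree. Points of a configuration may be repeated. This does not affect the results, since the boundary of a conductor has no isolated points and repeated charges can be moved slightly apart.

For compact $K$, the space $C(K)/\R$ with the norm $[\,\cdot\,]_K$ is a Banach space. Its dual is the space of neutral measures supported on $K$, with the total variation norm. For $y\notin K$ we write
\[
        v(y)=\Phi(\,\cdot-y)|_K,
\]
and use the same symbol for its class in $C(K)/\R$. Then
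\begin{equation}\label{eq:duality}
        \int v(y)\,d\nu=h_\nu(y),
        \qquad
        \int U_X\,d\nu=\sum_{j=1}^Nh_\nu(x_j).
\end{equation}
If $\nu$ is neutral, then $h_\nu(y)=O(|y|^{1-d})$ and $\nabla h_\nu(y)=O(|y|^{-d})$ at infinity. Moreover, $h_\nu$ has mean zero on $\partial B_\rho$ whenever $\supp\nu\subset B_\rho$, because the mean of $\Phi(x-\cdot)$ on that sphere is the same for all $x\in B_\rho$.

A compact set is called \emph{full} if its complement is connected. We need two topological facts, proved in Appendix~\ref{app:topology}. The boundary of a conductor is connected. Every compact subset of a finite disjoint union $D$ of conductors lies in a full compact subset of $D$.

The assumption of a connected complement cannot be removed from part (a). Suppose that $\R^d\setminus D$ is the disjoint union of a nonempty compact set $F$ and a closed set $F'$. Take $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $F$ and to $0$ near $F'$. Then $\nu=-\Delta\chi\,dx$ is a neutral measure in $D$, and $h_\nu=\chi$. Hence $\int U_X\,d\nu\geq0$ for every $X$. For $y\in F$, the function $f=-\Phi(\,\cdot-y)$ has $\int f\,d\nu=-1$, so it is not approximable.

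\section{One-sided estimates for neutral potentials}

In this section $D$ is a bounded open set. For a neutral measure $\nu$ in $D$, put
\[
        \delta(\nu)=\max_{\partial D}h_\nu.
\]

\begin{lemma}[Spherical means]\label{lem:means}
We have $\delta(\nu)\geq0$. If $D\subset B_\rho$, then the mean of $|h_\nu|$ on $\partial B_\rho$ is at most $2\delta(\nu)$.
\end{lemma}

\begin{proof}
Since $h_\nu$ vanishes at infinity, the maximum principle gives $h_\nu\leq\max\{\delta(\nu),0\}$ outside $D$. The mean of $h_\nu$ on $\partial B_\rho$ is zero, so the mean of $|h_\nu|$ is twice the mean of its positive part. It is therefore at most $2\max\{\delta(\nu),0\}$.

If $\delta(\nu)<0$, this shows that $h_\nu$ vanishes near infinity. By analyticity it vanishes on the unbounded component of $\R^d\setminus\supp\nu$. That component contains every point of $\partial D$ of maximal modulus, which contradicts $\delta(\nu)<0$.
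\end{proof}

To pass from a large sphere back to $\partial D$, we use the following consequence of the three-balls inequality; see Korevaar and Meyers \cite{KorevaarMeyers}.

\begin{theorem}[Propagation of smallness]\label{thm:smallness}
Let $\Omega\subset\R^d$ be a bounded connected open set, let $B\subset\Omega$ be an open ball, and let $F\subset\Omega$ be compact. There are $C>0$ and $0<\theta<1$ such that every bounded harmonic function $h$ in $\Omega$ satisfies
\[
        \max_F|h|\leq C\Bigl(\sup_B|h|\Bigr)^\theta
        \Bigl(\sup_\Omega|h|\Bigr)^{1-\theta}.
\]
\end{theorem}

\begin{lemma}[One-sided estimate]\label{lem:one-sided}
Let $K\subset D$ be a full compact set. There is $\theta=\theta(K,D)\in(0,1)$ with the following property. For every harmonic function $f$ in $D$ there is a constant $C$ such that
\[
        \max_{\partial D}|h_\nu|+\Bigl|\int f\,d\nu\Bigr|
        \leq C\,\delta(\nu)^\theta\|\nu\|^{1-\theta}
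\]
for all neutral measures $\nu$ on $K$. In particular, if $h_\nu\leq0$ on $\partial D$, then $\int f\,d\nu=0$.
\end{lemma}

\begin{proof}
Choose $\chi\in C_c^\infty(D)$ equal to $1$ near $K$. The compact set $F=\partial D\cup\supp\nabla\chi$ is disjoint from $K$. Since $\chi f=-\Phi*\Delta(\chi f)$,
\[
        \int f\,d\nu=-\int h_\nu\,\Delta(\chi f)\,dx.
\]
The function $\Delta(\chi f)$ is supported in $F$. Thus it is enough to estimate $\max_F|h_\nu|$.

Let $D\subset B_\rho$, and let $B$ be a ball of radius $\rho$ centered on $\partial B_{3\rho}$. By Lemma~\ref{lem:means}, the integral of $|h_\nu|$ over $B_{5\rho}\setminus B_\rho$ is at most $C\delta(\nu)$. The mean value property gives $\sup_B|h_\nu|\leq C\delta(\nu)$. Because $K$ is full, there is a connected open set $\Omega\Subset\R^d\setminus K$ containing $F\cup B$. On $\Omega$ we have $|h_\nu|\leq C\|\nu\|$. Theorem~\ref{thm:smallness} completes the proof.
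\end{proof}

For concentric balls the loss can be computed.

\begin{lemma}[Concentric estimate]\label{lem:concentric}
Let $0<r<1<R$. There is $C_1=C_1(d,r,R)$ such that, if $B_1\subset D\subset B_R$, then
\[
        \max_{\partial D}|h_\nu|
        \leq C_1L^{d-1}\bigl(R^L\delta(\nu)+r^L\|\nu\|\bigr)
\]
for all neutral measures $\nu$ on $\overline B_r$ and all integers $L\geq1$.
\end{lemma}

\begin{proof}
For $|y|>r$, expand
\[
        h_\nu(y)=\sum_{n\geq1}|y|^{2-d-n}Y_n(y/|y|),
\]
where $Y_n$ is a spherical harmonic of degree $n$. With respect to normalized surface measure, the kernel of the projection onto spherical harmonics of degree $n$ is bounded by their dimension, which is at most $Cn^{d-2}$ \cite[Chapter 5]{ABR}. Hence, for $\rho>r$, the number $\max|Y_n|$ is at most $Cn^{d-2}\rho^{n+d-2}$ times the mean of $|h_\nu|$ on $\partial B_\rho$.

For $\rho=R$ this mean is at most $2\delta(\nu)$. As $\rho\downarrow r$ it stays below $C\|\nu\|$, because the spherical means of $|\Phi(x-\cdot)|$ are bounded uniformly in $|x|\leq r$. Therefore
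\[
        \max|Y_n|\leq Cn^{d-2}\min\{R^n\delta(\nu),\,r^n\|\nu\|\}.
\]
On $\partial D$ we have $|y|\geq1$. Sum the first bound over $n\leq L$ and the second over $n>L$.
\end{proof}

\section{Sums of a continuum}

For a subset $A$ of a vector space, let $A^{(n)}$ be the set of sums of $n$ elements of $A$, with repetitions allowed. We show that, when $A$ is connected, $A^{(n)}$ contains a translate of a large multiple of $\conv A$. This is a variant of Kane's theorem on equal-weight quadrature in path-connected spaces \cite{Kane}, where the number of nodes is also controlled by a one-sided estimate. The covering argument in the next lemma is known; compare \cite{BJJ}. We give full proofs, since our sets need not be path-connected.

\begin{lemma}[Covering modulo the lattice]\label{lem:covering}
Let $e_0,\ldots,e_m$ be the standard basis of $\R^{m+1}$, and let $\Pi$ be the hyperplane on which the coordinates have sum $1$. Let $A\subset\Pi$ be compact and connected, with $e_0,\ldots,e_m\in A$. Every $u\in\R^{m+1}$ whose coordinates have an integer sum can be written as
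\[
        u=s_1+\cdots+s_m+z,\qquad s_i\in A,\quad z\in\Z^{m+1}.
\]
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. Let $\eta>0$. The open $\eta$-neighborhood of $A$ in $\Pi$ is connected, so it contains a path $\gamma_i:[0,1]\to\Pi$ from $e_0$ to $e_i$ for each $i=1,\ldots,m$. Let $\pi:\R^{m+1}\to\R^m$ delete the coordinate of index $0$. Writing $\{t\}$ for the fractional part, define
\[
        \Gamma(t)=\sum_{i=1}^m\pi\bigl(\lfloor t_i\rfloor e_i+\gamma_i(\{t_i\})\bigr),
        \qquad t\in\R^m.
\]
This map is continuous, and $\Gamma(t)-t$ is $\Z^m$-periodic, hence bounded. By Brouwer's theorem, the map $t\mapsto\pi u+t-\Gamma(t)$ has a fixed point. At that point $\Gamma(t)=\pi u$.

Thus the coordinates of index $1,\ldots,m$ of $u-\sum_i\gamma_i(\{t_i\})$ are integers. The sum of all its coordinates is an integer, so the remaining coordinate is one as well. This is the required representation, except that the $s_i$ are only within $\eta$ of $A$. Let $\eta\to0$ and pass to a convergent subsequence.
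\end{proof}

\begin{proposition}[Exact convexification]\label{prop:sums}
Let $A$ be a nonempty compact connected subset of a real vector space of dimension at most $m$, and put $Q=2m(m+1)$. There is $q\in A^{(Q)}$ such that
\[
        q+n\conv A\subset A^{(Q+n)}\qquad\text{for every integer }n\geq0.
\]
\end{proposition}

\begin{proof}
We may assume that the affine hull of $A$ has dimension exactly $m$, since $Q$ can be increased by adding copies of one point of $A$ to $q$. Choose $a_0,\ldots,a_m\in A$ spanning a simplex of maximal volume. Replacing $a_i$ by a point of $A$ multiplies the volume by the modulus of the $i$-th barycentric coordinate of that point. Hence these coordinates lie in $[-1,1]$.

Pass to barycentric coordinates. The linear map $e_i\mapsto a_i$ will carry the conclusion back. We are now in the setting of Lemma~\ref{lem:covering}, with $A\subset[-1,1]^{m+1}$. Put
\[
        q=2m(e_0+\cdots+e_m).
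\]
Let $w\in n\conv A$. By Carath\'eodory's theorem, $w=\sum_{j=0}^mt_jy_j$ with $y_j\in A$, $t_j\geq0$ and $\sum t_j=n$. The number $\sum\{t_j\}$ is an integer smaller than $m+1$. So $u=\sum\{t_j\}y_j$ has an integer coordinate sum, and its coordinates have modulus at most $m$. Write $u=s_1+\cdots+s_m+z$ as in Lemma~\ref{lem:covering}. Then $|z_i|\leq2m$, and
\[
        q+w=\sum_{j=0}^m\lfloor t_j\rfloor y_j+\sum_{i=1}^ms_i
        +\sum_{i=0}^m(2m+z_i)e_i.
\]
All coefficients are nonnegative integers. Their total equals the coordinate sum of $q+w$, which is $Q+n$.
\end{proof}

\section{Passage to unit charges}

Proposition~\ref{prop:sums} is finite-dimensional. Analyticity of the kernel lets us apply it in a dimension which is only a power of $\log N$.

\begin{lemma}[Finite-rank approximation]\label{lem:rank}
Let $K$ and $E$ be disjoint nonempty compact sets. There are functions $\varphi_s\in C(E)$ and $u_s\in C(K)$, integers $0=m_0<m_1<\cdots$, and a constant $C_0$ such that $m_\ell\leq C_0\ell^d$ and
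\[
        v_\ell(y):=\sum_{s=1}^{m_\ell}\varphi_s(y)u_s
        \quad\text{satisfies}\quad
        \max_K|v(y)-v_\ell(y)|\leq C_02^{-\ell}
\]
for all $y\in E$ and $\ell\geq0$.
\end{lemma}

\begin{proof}
The functions $y\mapsto\Phi(x-y)$, $x\in K$, extend holomorphically to a fixed complex neighborhood of $E$, with a common bound. By Cauchy's estimates there is $\rho>0$ such that, for each $y'\in E$, their Taylor polynomials at $y'$ of degree less than $\ell$ approximate them within $C2^{-\ell}$ on $|y-y'|<\rho$. Cover $E$ by finitely many such balls, with centers $y_i$, and take a subordinate continuous partition of unity $\psi_i$ on $E$. Set
\[
        v_\ell(y)(x)=\sum_{|\alpha|<\ell}\sum_i
        \psi_i(y)(y-y_i)^\alpha\,
        \frac{(-1)^{|\alpha|}(\partial^\alpha\Phi)(x-y_i)}{\alpha!},
\]
and list the terms in order of increasing $|\alpha|$.
\end{proof}

\begin{proposition}[Quantization]\label{prop:quantization}
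Let $K$ and $E$ be as above, and let $b>0$. There are a constant $C$ and integers
\[
        1\leq Q_N\leq C(\log N)^{2d},\qquad N\geq2,
\]
depending only on $K$, $E$ and $b$, with the following property. Let $D\supset K$ be a conductor with $\partial D\subset E$, let $f$ be harmonic in $D$, and let $M,\eps>0$. Suppose that
\begin{equation}\label{eq:dual}
        \max_{\partial D}|h_\nu|+\Bigl|\int f\,d\nu\Bigr|
        \leq M\delta(\nu)+\eps\|\nu\|
\end{equation}
for all neutral measures $\nu$ on $K$. If $N\geq Q_N(M+1)$, then
\[
        e_N(f;K,D)\leq2Q_N\eps+CN^{-b}.
\]
\end{proposition}

\begin{proof}
Take $\ell=\lceil(b+1)\log_2N\rceil$ and $Q=Q_N=2m_\ell(m_\ell+1)$. The set $A=v_\ell(\partial D)$ is compact and connected, because $\partial D$ is. Let
\[
        q=\sum_{i=1}^Qv_\ell(y_i),\qquad y_i\in\partial D,
\]
be given by Proposition~\ref{prop:sums}. Put $n=N-Q\geq QM$ and $g=f-\sum_iv(y_i)$. By \eqref{eq:duality}, \eqref{eq:dual} and $\delta(\nu)\geq0$,
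\[
        \int g\,d\nu\leq n\delta(\nu)+Q\eps\|\nu\|.
\]
The number $n\delta(\nu)$ is the supremum of the functional $\nu$ on the convex set $n\conv v(\partial D)$. By the Hahn--Banach theorem, the distance from $g$ to this set in $C(K)/\R$ is at most $Q\eps$. Choose a finite sum
\[
        w=\sum_jt_jv(y_j'),\qquad y_j'\in\partial D,\quad t_j\geq0,\quad \sum_jt_j=n,
\]
with $[g-w]_K\leq2Q\eps$. Proposition~\ref{prop:sums} gives $x_1,\ldots,x_N\in\partial D$ such that
\[
        \sum_{j=1}^Nv_\ell(x_j)=\sum_{i=1}^Qv_\ell(y_i)+\sum_jt_jv_\ell(y_j').
\]
Each side has total weight $N$. Replacing $v_\ell$ by $v$ on both sides, we obtain
\[
        [U_X-f]_K\leq[w-g]_K+2NC_02^{-\ell}\leq2Q\eps+2C_0N^{-b}.
        \qedhere
\]
\end{proof}

\section{The two upper bounds}

\begin{proposition}[Power rate]\label{prop:power}
Let $D$ be a conductor and let $K\subset D$ be compact. There is $a>0$ such that $e_N(f;K,D)=O(N^{-a})$ for every harmonic function $f$ in $D$.
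\end{proposition}

\begin{proof}
Enlarge $K$ so that it is full. Take $\theta$ from Lemma~\ref{lem:one-sided}, and put $b=\theta/(1-\theta)$. By that lemma and Young's inequality, \eqref{eq:dual} holds for every $M>0$ with $\eps=CM^{-b}$. For large $N$ we have $N\geq2Q_N$, so Proposition~\ref{prop:quantization} applies with $E=\partial D$ and $M=N/(2Q_N)$. It gives
\[
        e_N(f;K,D)\leq CQ_N^{1+b}N^{-b}.
\]
Any $a\in(0,b)$ will do.
\end{proof}

\begin{proposition}[Uniform upper bound]\label{prop:upper}
With $\sigma=\log(1/r)/\log R$, we have
\[
        S_{r,R}(N)\leq(\log N)^CN^{-\sigma}
\]
for all large $N$.
\end{proposition}

\begin{proof}
Use Proposition~\ref{prop:quantization} with $K=\overline B_r$, $E=\overline B_R\setminus B_1$, $b=\sigma$ and $f=0$. Its constants do not depend on $D$. By Lemma~\ref{lem:concentric}, \eqref{eq:dual} holds with
\[
        M=C_1L^{d-1}R^L,\qquad \eps=C_1L^{d-1}r^L.
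\]
Let $L$ be the largest integer for which $Q_N(M+1)\leq N$. Then $L\leq C\log N$, and maximality gives $R^L\geq N(\log N)^{-C}$. Since $r^L=(R^L)^{-\sigma}$, the assertion follows.
\end{proof}

\section{Several conductors}\label{sec:several}

In this section $D$ is the union of pairwise disjoint conductors $D_1,\ldots,D_k$, whose closures may meet. Since each $\partial D_j$ is connected, $\partial D$ has finitely many components $E_1,\ldots,E_p$. We follow the scheme of Borodin \cite{Borodin2014}: the closed semigroup generated by the potentials is shown first to be a group, and then to contain a large subspace. The last step is a special case of the duality for subgroups of nuclear spaces \cite{Banaszczyk}, but we shall need only its finite-dimensional form. We begin with a rounding argument of the type introduced by Beck and Fiala \cite{BeckFiala}.

\begin{lemma}[Bounded rounding]\label{lem:rounding}
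For each compact $K\subset D$ there is a constant $C_K$ with the following property. Given any finitely many points $y_j\in\partial D$ and weights $t_j\geq0$, there are integers $n_j\geq0$ such that
\[
        \max_K\Bigl|\sum_j(t_j-n_j)v(y_j)\Bigr|\leq C_K.
\]
\end{lemma}

\begin{proof}
After removing integer parts, assume that $t=(t_j)\in[0,1]^n$. Use Lemma~\ref{lem:rank} with $E=\partial D$. Choose $L$ with $m_L\geq n$, and put $t^L=t$.

Suppose that $\ell\geq1$ and that $t^\ell\in[0,1]^n$ has at most $m_\ell$ nonintegral entries. Consider the vectors $u\in[0,1]^n$ which agree with $t^\ell$ at its integral entries and satisfy
\[
        \sum_j(u_j-t_j^\ell)\varphi_s(y_j)=0,\qquad 1\leq s\leq m_{\ell-1}.
\]
They form a nonempty polytope. Let $t^{\ell-1}$ be one of its vertices. It has at most $m_{\ell-1}$ nonintegral entries, for otherwise those entries could be varied along a line without violating the equations. The two vectors differ in at most $m_\ell$ entries, and their difference annihilates $v_{\ell-1}$. Hence
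\[
        \max_K\Bigl|\sum_j(t_j^\ell-t_j^{\ell-1})v(y_j)\Bigr|
        \leq C_0m_\ell2^{1-\ell}.
\]
The vector $t^0$ is integral, and $\sum_\ell m_\ell2^{-\ell}<\infty$.
\end{proof}

Fix a full compact set $K\subset D$. In $C(K)/\R$, let $Y$ be the closed linear span of $v(\partial D)$, and let $G$ be the closure of the set of all $U_X$. Let $Y_0$ be the closed linear span of the differences $v(y)-v(y')$, where $y$ and $y'$ belong to the same component of $\partial D$.

\begin{lemma}[Group structure]\label{lem:group}
The space $Y$ contains the class of every harmonic function in $D$. The set $G$ is an additive subgroup of $Y$ and contains $Y_0$.
\end{lemma}

\begin{proof}
Choose a full compact set $K'\subset D$ which contains $K$ in its interior. By the last assertion of Lemma~\ref{lem:one-sided} and the Hahn--Banach theorem, every harmonic function $F$ in $D$ belongs to the closed convex cone generated by $v(\partial D)$ in $C(K')/\R$. This proves the first assertion. Together with Lemma~\ref{lem:rounding}, it also gives a configuration $X$, possibly empty, with
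\[
        [U_X-F]_{K'}\leq C_{K'}+1.
\]
The bound does not depend on $F$.

Fix $y\in\partial D$. Put $F_0=0$, and choose configurations $X_n$ successively so that
\[
        F_{n+1}=F_n+2\Phi(\,\cdot-y)+U_{X_n}
        \quad\text{satisfies}\quad
        [F_{n+1}]_{K'}\leq C_{K'}+1.
\]
Bounded families of harmonic functions are normal, so $(F_n)$ has a subsequence which converges in $C(K)/\R$. Thus $[F_{n'}-F_n]_K$ is arbitrarily small for suitable $n<n'$. Such a difference has the form $\Phi(\,\cdot-y)+U_X$ with $X$ nonempty. Hence $-v(y)\in G$. Since $G$ is a closed semigroup, it is the closure of the group generated by $v(\partial D)$, and so it is a group.

Now let $y,y'\in E_i$ and $0\leq t\leq1$. Apply Proposition~\ref{prop:sums} to $A=v_\ell(E_i)$, with $n=1$ and $Q=2m_\ell(m_\ell+1)$. It shows that
\[
        tv_\ell(y)+(1-t)v_\ell(y')\in A^{(Q+1)}-A^{(Q)}.
\]
Therefore $tv(y)+(1-t)v(y')$ is within $(2Q+2)C_02^{-\ell}$ of $G$. Let $\ell\to\infty$ and subtract $v(y')$. We find that $t(v(y)-v(y'))\in G$ for $0\leq t\leq1$, and hence for all real $t$. Thus $Y_0\subset G$.
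\end{proof}

\begin{proposition}[Approximable functions]\label{prop:criterion}
A harmonic function $f$ in $D$ is approximable if and only if it satisfies \eqref{eq:criterion}.
\end{proposition}

\begin{proof}
If $h_\nu(\partial D)\subset\Z$, then $\int(U_X-c)\,d\nu\in\Z$ by \eqref{eq:duality}. This proves necessity.

Suppose that $f$ is not approximable. Then $f\notin G$ for some full compact set $K\subset D$. The quotient $Y/Y_0$ has dimension at most $p$, because each $v(E_i)$ is mapped to a single point. By Lemma~\ref{lem:group}, $G/Y_0$ is a closed subgroup of $Y/Y_0$ which omits the image of $f$. In suitable linear coordinates, a closed subgroup of a finite-dimensional real vector space is a product of copies of $\R$, $\Z$ and $\{0\}$. Hence some linear functional on $Y/Y_0$ is integer-valued on $G/Y_0$ but not at the image of $f$. Lift it to $Y$ and extend it to $C(K)/\R$. The resulting neutral measure violates \eqref{eq:criterion}.
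\end{proof}

It remains to describe the measures which occur in the criterion. Let $\omega$ be the equilibrium probability measure of $\overline D$, and put $\omega_i=\omega(E_i)$. By Frostman's theorem \cite[Chapter II]{Landkof}, $\omega$ is supported on $\partial D$ and $\Phi*\omega$ equals a constant $V$ throughout $D$. If $d\geq3$, then $V>0$. Define the linear space
\[
        \Lambda=\{z\in\R^p:\text{some neutral measure $\nu$ in $D$ has }
        h_\nu=z_i\text{ on }E_i\text{ for all }i\}.
\]

\begin{lemma}[Constant boundary values]\label{lem:constant}
Let $z\in\Lambda$, and let $\nu$ be a corresponding measure.
\begin{enumerate}
\item[\rm(i)] We have $\sum_iz_i\omega_i=0$.
\item[\rm(ii)] If $z=0$, then $\int f\,d\nu=0$ for every harmonic function $f$ in $D$.
\item[\rm(iii)] If $\nu(D_j)=0$ for all $j$, then $z=0$.
\end{enumerate}
If the $D_j$ have disjoint closures and real-analytic boundaries, then
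\[
        \Lambda=\Bigl\{z\in\R^p:\sum_iz_i\omega_i=0\Bigr\}.
\]
\end{lemma}

\begin{proof}
For (i), note that $\sum_iz_i\omega_i=\int h_\nu\,d\omega=\int V\,d\nu=0$. Part (ii) follows from Lemma~\ref{lem:one-sided}.

For (iii), convolve $\nu$ with a radial mollifier of small support. This changes neither the numbers $\nu(D_j)$ nor the values of $h_\nu$ outside $D$, and it makes $h_\nu$ smooth. Let $w=h_\nu$ outside $D$. In $D_j$, let $w$ be the constant value of $h_\nu$ on $\partial D_j$. Then $w$ is Lipschitz, $\nabla w=0$ in $D$, and $\nabla w=\nabla h_\nu$ almost everywhere outside $D$. The decay of $h_\nu$ justifies integration by parts, and
\[
        \int|\nabla w|^2\,dx=\int\nabla w\cdot\nabla h_\nu\,dx=\int w\,d\nu=0.
\]
So $w$ is constant. It vanishes at infinity, and therefore $z=0$.

Finally, assume that the closures are disjoint and the boundaries analytic, and let $\sum_iz_i\omega_i=0$. Let $h$ be the bounded solution of the exterior Dirichlet problem with the value $z_i$ on $E_i$, taken to vanish at infinity if $d\geq3$. A harmonic function with analytic Dirichlet data on an analytic boundary extends harmonically across that boundary \cite{MorreyNirenberg}. Cutting off the extension inside $D$, we may regard $h$ as a smooth function on $\R^d$ for which $\nu=-\Delta h\,dx$ has compact support in $D$. By Liouville's theorem, $h=\Phi*\nu+\lambda$ with $\lambda$ constant. Integration against $\omega$ gives
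\[
        0=V\nu(\R^d)+\lambda.
\]
If $d\geq3$, then $\lambda=0$ and $V>0$. If $d=2$, then boundedness of $h$ forces $\nu(\R^d)=0$. In both cases $\nu$ is neutral and $h=h_\nu$. Thus $z\in\Lambda$.
\end{proof}

\section{The equatorial barrier}\label{sec:barrier}

We turn to the lower bound in part (c). For $x\neq0$, write $t(x)=x_d/|x|$. If $P$ is a harmonic polynomial, its Kelvin transform is
\[
        P^*(y)=|y|^{2-d}P(y/|y|^2).
\]
The inversion $y\mapsto y/|y|^2$ preserves $t$.

\begin{lemma}[Test functions]\label{lem:test}
Let $P$ be a homogeneous harmonic polynomial of degree $n\geq1$. If $|x_j|\geq1$ for all $j$, then
\[
        \Bigl|\sum_{j=1}^NP^*(x_j)\Bigr|
        \leq Cnr^{-n}\Bigl(\max_{\partial B_1}|P|\Bigr)[U_X]_{\overline B_r},
\]
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
The function equal to $P^*$ outside $B_r$ and to $r^{2-d-2n}P$ in $B_r$ is continuous and vanishes at infinity. The jump of its radial derivative shows that it is the potential of the measure $\nu$ on $\partial B_r$ with surface density
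\[
        (2n+d-2)\,r^{1-d-n}P(x/r).
\]
This measure is neutral, and $\|\nu\|\leq Cnr^{-n}\max_{\partial B_1}|P|$. Now use \eqref{eq:duality}.
\end{proof}

\begin{lemma}[Zonal harmonics near the equator]\label{lem:zonal}
For each $n\geq1$ there is a homogeneous harmonic polynomial $Z_n(x)=|x|^np_n(t(x))$, where $p_n$ has the parity of $n$, such that $|p_n|\leq C_2n^d$ on $[-1,1]$ and
\[
        p_n(t)\geq
        \begin{cases}
        1/3,&n\text{ even},\\
        t/2,&n\text{ odd},
        \end{cases}
        \qquad 0\leq t\leq\frac1{n+d}.
\]
The constant $C_2$ depends only on $d$.
\end{lemma}

\begin{proof}
Write $x=(x',x_d)$, and average $(x_d+i\xi\cdot x')^n$ over the unit vectors $\xi\in\R^{d-1}$. The result is a real harmonic polynomial $|x|^n\tilde p_n(t(x))$, where $\tilde p_n$ is a polynomial of degree at most $n$, of the parity of $n$, and $|\tilde p_n|\leq1$ on $[-1,1]$. For even $n$, the number $|\tilde p_n(0)|$ is the mean of $\xi_1^n$. For odd $n$, the number $|\tilde p_n'(0)|$ is $n$ times the mean of $\xi_1^{n-1}$. The cap $\xi_1\geq n/(n+1)$ contributes at least $cn^{-d}$ to either mean. Normalize so that $p_n(0)=1$ in the even case and $p_n'(0)=1$ in the odd case. This gives the upper bound.

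Laplace's equation reads $(1-t^2)p_n''-(d-1)tp_n'+n(n+d-2)p_n=0$. Hence the coefficients of $p_n=\sum_{j\leq n}a_jt^j$ satisfy
\[
        (j+1)(j+2)a_{j+2}=\bigl(j(j+d-2)-n(n+d-2)\bigr)a_j.
\]
Thus $|a_j|\leq(n+d)^j/j!$ in the even case, and $|a_j|\leq(n+d)^{j-1}/j!$ in the odd case. On the stated interval this gives $p_n(t)\geq2-\cosh1$ and $p_n(t)\geq(2-\sinh1)t$, respectively.
\end{proof}

Fix $R_1\in(1,R)$. Put $s_1=1/R_1$, choose $s_0\in(1/R,s_1)$, and define
\[
        \beta=\log\frac{s_1}{s_0},
        \qquad
        s(t)=s_1e^{-\beta\sqrt{|t|}},
        \qquad
        W=\{0\}\cup\{x\neq0:|x|<s(t(x))\}.
\]
Thus $B_{s_0}\subset W\subset B_{s_1}$, and $W$ has a sharp ridge along its equator. For an integer $L\geq1$, put $w=1/(L+d)$ and
\[
        \Sigma_L=\{x\in\partial W:|t(x)|\geq w\}
        \cup\{x:|t(x)|=w,\ s(w)\leq|x|\leq1\}.
\]
The gap between the two halves of $\Sigma_L$ has width of order $1/L$. The ridge lets us build a barrier on $\Sigma_L$ whose degree is much smaller than $L$.

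\begin{proposition}[Barrier of low degree]\label{prop:barrier}
There are $\kappa\in(0,1/5)$ and $C>0$ such that, for every large $L$, there is a harmonic polynomial $H$, odd in $x_d$, with
\[
        |H|\leq1-3\kappa\quad\text{on }\overline B_{1/R},
        \qquad
        |H|\geq1-2\kappa\quad\text{on }\Sigma_L.
\]
Its degree is at most $C\sqrt L$, and each of its homogeneous parts is bounded by $e^{C\sqrt L}$ on $\partial B_1$.
\end{proposition}

\begin{proof}
If $u$ is harmonic in $B_{s_0}$, with $|u|\leq1$ and $u(0)=0$, then Harnack's inequality for $1\pm u$ gives
\begin{equation}\label{eq:harnack}
        |u|\leq1-5\kappa\quad\text{on }\overline B_{1/R}.
\end{equation}
Here $\kappa\in(0,1/5)$ depends only on $d$ and $s_0R$.

We first construct the terms which act near the equator. Put
\[
        n_j=4^j+1,\qquad w_j=\tfrac12\,4^{-j},
        \qquad H_j=\frac{Z_{n_j}}{s(w_j/2)^{n_j}}.
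\]
For large $j$ we have $w_j\leq1/(n_j+d)$. Since $n_j\sqrt{w_j}\geq2^j/\sqrt2$ and $w_{j+1}=w_j/4$, both of the numbers
\[
        \Bigl(\frac{s(w_j/2)}{s(w_j)}\Bigr)^{n_j}
        \quad\text{and}\quad
        \Bigl(\frac{s(w_{j+1})}{s(w_j/2)}\Bigr)^{n_j}
\]
are at least $T_j:=\exp(\beta2^j/7)$. With $t=t(x)$ and $\eta_j=C_2n_j^d/T_j$, Lemma~\ref{lem:zonal} gives
\begin{align}
        H_j(x)&\geq0&&\text{if }0\leq t\leq w_j,\label{eq:H1}\\
        |H_j(x)|&\leq\eta_j&&\text{if }|x|\leq s(w_j),\label{eq:H2}\\
        H_j(x)&\geq tT_j/2&&\text{if }0\leq t\leq w_j
        \text{ and }|x|\geq s(w_{j+1}).\label{eq:H3}
\end{align}
Fix $j_0\geq1$ so large that these estimates hold for $j\geq j_0$, and that
\[
        \sum_{j\geq j_0}\eta_j\leq\kappa,
        \qquad
        w_{j+2}T_j\geq2\quad(j\geq j_0).
\]

Next we construct the term which acts away from the equator. Let $\psi$ be the odd function with $\psi(t)=\min\{1,t/w_{j_0+1}\}$ for $t\geq0$. The domain $W$ is regular for the Dirichlet problem. Indeed, its boundary is smooth off the equator, and the equatorial points lie on $\partial B_{s_1}$ and so admit exterior balls. Let $u\in C(\overline W)$ be harmonic in $W$, with boundary values $\psi(t(x))$. It is odd in $x_d$, so it satisfies \eqref{eq:harnack}.

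For $\rho<1$, the function $u(\rho x)$ is harmonic near $\overline W$, and it tends to $u$ uniformly on $\overline W$ as $\rho\uparrow1$. By the harmonic Runge theorem, a function harmonic near a full compact set is a uniform limit on that set of harmonic polynomials \cite[Section 2.6]{ArmitageGardiner}. The set $\overline W$ is full. Taking odd parts, we obtain a harmonic polynomial $H_0$, odd in $x_d$, with
\[
        |H_0-u|\leq\kappa\quad\text{on }\overline W.
\]
Nothing chosen so far depends on $L$.

Let $J$ be the least integer with $4^J\geq\sqrt L$. For large $L$ we have $J>j_0$ and $w<w_{J+1}$. Define
\[
        H=H_0+\sum_{j=j_0}^JH_j.
\]
Since $n_J\leq4\sqrt L+1$ and $|H_j|\leq C_2n_j^ds_0^{-n_j}$ on $\partial B_1$, the bounds on the degree and on the homogeneous parts hold. On $\overline B_{1/R}$, \eqref{eq:harnack} and \eqref{eq:H2} give $|H|\leq1-3\kappa$.

Let $x\in\Sigma_L$. By oddness we may assume that $t=t(x)>0$. Suppose first that $t\geq w_{J+1}$. Then $x\in\partial W$, so $|x|=s(t)$. For each $j$, either \eqref{eq:H1} or \eqref{eq:H2} applies, and hence $H_j(x)\geq-\eta_j$. Also $H_0(x)\geq\psi(t)-\kappa$. If $t\geq w_{j_0+1}$, then $\psi(t)=1$. If not, then $w_{j+2}\leq t\leq w_{j+1}$ for some $j$ with $j_0\leq j<J$, and \eqref{eq:H3} gives $H_j(x)\geq1$. In either case $H(x)\geq1-2\kappa$.

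Suppose now that $w\leq t<w_{J+1}$. Then $s(w_{J+1})\leq|x|\leq1$. All the terms $H_j(x)$ with $j_0\leq j\leq J$ are nonnegative by \eqref{eq:H1}. Applying \eqref{eq:H3} with $j=J$, we get
\[
        H(x)\geq\frac{\exp(\beta L^{1/4}/7)}{2(L+d)}-\max_{\overline B_1}|H_0|.
\]
This exceeds $1$ for large $L$.
\end{proof}

\section{The slit conductor and the lower bound}

\begin{proposition}[Lower bound]\label{prop:lower}
For every $R_1\in(1,R)$,
\[
        S_{r,R}(N)\geq N^{-\log(1/r)/\log R_1+o(1)}.
\]
\end{proposition}

\begin{proof}
Let $N$ be large, and let $L$ be the least positive even integer with
\begin{equation}\label{eq:L}
        C_2L^dR_1^{-L}\leq\frac1{6N}.
\end{equation}
Then $L=(1+o(1))\log N/\log R_1$. Take $H$ from Proposition~\ref{prop:barrier}, and put
\[
        h=\frac{H^*}{s_0^{d-2}(1-5\kappa/2)}.
\]
Write $x=y/|y|^2$, so that $H^*(y)=|x|^{d-2}H(x)$. We have $|x|<s_0$ if $|y|\geq R$, and $|x|\geq s_0$ on $\Sigma_L$. Therefore
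\begin{equation}\label{eq:h}
        |h(y)|\leq1-\frac\kappa2\quad\text{if }|y|\geq R,
        \qquad
        |h(y)|\geq1+\frac\kappa2\quad\text{if }x\in\Sigma_L.
\end{equation}

We define the conductor by two level sets of $h$. Assume that $N>1/\kappa$, and let
\[
        O=\Bigl\{y:|y|>1,\ \Bigl|h(y)-\frac1{2N}\Bigr|<1\Bigr\}.
\]
By \eqref{eq:h}, $O$ contains $\R^d\setminus B_R$. Let $\Omega$ be the component of $O$ which contains this set, and let $D$ be the component of $\R^d\setminus\overline\Omega$ which contains $B_1$. Then $B_1\subset D\subset B_R$ and $\partial D\subset\partial\Omega$. The complement of $D$ consists of the connected set $\overline\Omega$ and the other components of $\R^d\setminus\overline\Omega$. Each of these has a boundary point in $\overline\Omega$. So the complement is connected, and $D$ is a conductor.

Now consider the open set
\[
        O'=\{y:|y|>1,\text{ and }x\in W\text{ or }|t(y)|<w\}.
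\]
It contains $\R^d\setminus B_R$. If $y\in\partial O'$ and $|y|>1$, then $x\in\Sigma_L$, and \eqref{eq:h} shows that $y\notin O$. Since $\Omega$ is connected, it follows that $\Omega\subset O'$. Consequently every $y\in\partial D$ has the following two properties:
\begin{gather}
        |y|\geq R_1\quad\text{or}\quad|t(y)|\leq w,\label{eq:shape}\\
        |y|=1\quad\text{or}\quad h(y)=\frac1{2N}\pm1.\label{eq:levels}
\end{gather}

Let $X\in(\partial D)^N$, and suppose first that some charge lies on the unit sphere. We test against
\[
        Z_L^*(y)=|y|^{2-d-L}p_L(t(y)).
\]
By \eqref{eq:shape} and Lemma~\ref{lem:zonal}, this function is at least $1/3$ at that charge. At any other charge it is either positive or, by \eqref{eq:L}, of modulus at most $1/(6N)$. Hence $\sum_jZ_L^*(x_j)\geq1/6$, and Lemma~\ref{lem:test} gives
\[
        [U_X]_{\overline B_r}\geq cL^{-d-1}r^L.
\]

Suppose instead that no charge lies on the unit sphere. Then \eqref{eq:levels} gives
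\[
        \sum_{j=1}^Nh(x_j)\in\frac12+\Z.
\]
The polynomial $H$ has no constant term. Apply Lemma~\ref{lem:test} to each of its homogeneous parts, and use the bounds in Proposition~\ref{prop:barrier}. We obtain
\[
        [U_X]_{\overline B_r}\geq e^{-C\sqrt L}.
\]

For large $L$ the first of the two lower bounds is the smaller. Thus $S_{r,R}(N)\geq cL^{-d-1}r^L$, and the asymptotic formula for $L$ finishes the proof.
\end{proof}

\begin{remark}[Order of the choices]
The radii $r,R,R_1$ and $s_0$ are fixed first. They determine $\beta$ and $\kappa$, then $j_0$, and then $H_0$. Only $L$, $J$ and the conductor depend on $N$. It is important that $\kappa$ comes from Harnack's inequality and does not depend on the boundary function $\psi$, since $\psi$ is chosen after $j_0$.
\end{remark}

\section{Proof of the main theorem}

The estimate in part (a) is Proposition~\ref{prop:power}. An exhaustion of $D$ by compact sets then shows that every harmonic function is approximable.

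The criterion in part (b) is Proposition~\ref{prop:criterion}. A potential which is integer-valued on $\partial D$ is constant on each $E_i$. So the measures in \eqref{eq:criterion} are those which correspond to vectors $z\in\Lambda\cap\Z^p$. Let $f$ be harmonic in $D$. By Lemma~\ref{lem:constant}(ii), the maps
\[
        z\longmapsto\int f\,d\nu
        \qquad\text{and}\qquad
        z\longmapsto\bigl(\nu(D_1),\ldots,\nu(D_k)\bigr)
\]
are well defined and linear on $\Lambda$. The second is injective by Lemma~\ref{lem:constant}(iii). Hence there are constants $c_j$ such that $\int f\,d\nu=\sum_jc_j\nu(D_j)$ on $\Lambda$. The function equal to $f-c_j$ on $D_j$ satisfies \eqref{eq:criterion}, so it is approximable.

If the $\omega_i$ are linearly independent over $\Q$, then $\Lambda\cap\Z^p=\{0\}$ by Lemma~\ref{lem:constant}(i). By part (ii) of that lemma, every harmonic function satisfies \eqref{eq:criterion}. Conversely, suppose that the closures are disjoint, the boundaries are analytic, and the $\omega_i$ are dependent over $\Q$. The last assertion of the lemma gives a nonzero $z\in\Lambda\cap\Z^p$. By part (iii), its measure has $\nu(D_j)\neq0$ for some $j$. The function equal to $1/(2\nu(D_j))$ on $D_j$ and to $0$ on the other conductors violates \eqref{eq:criterion}.

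Part (c) follows from Propositions~\ref{prop:upper} and~\ref{prop:lower}, on letting $R_1\uparrow R$. \qed

\begin{remark}
The conductor in Proposition~\ref{prop:lower} depends on $N$. Part (c) therefore gives the best exponent that is uniform over the class, and it does not determine the rate for an individual conductor. No rate is asserted in part (b).
\end{remark}

\appendix

\section{Auxiliary topological facts}\label{app:topology}

If $O_1$ and $O_2$ are connected open sets with union $\R^d$, then $O_1\cap O_2$ is connected. This follows from the Mayer--Vietoris sequence, since the first homology group of $\R^d$ vanishes. Both facts used in the paper are consequences.

Let $D$ be a conductor and let $\eta>0$. The open $\eta$-neighborhoods of $\overline D$ and of $\R^d\setminus D$ are connected and cover $\R^d$. Their intersection is the $\eta$-neighborhood of $\partial D$. Thus every such neighborhood of the compact set $\partial D$ is connected, and so $\partial D$ is connected.

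Let $K$ be a compact subset of a disjoint union of conductors $D_1,\ldots,D_k$. Let $K_j$ be the union of the compact set $K\cap D_j$ with the bounded components of its complement. Then $K_j$ is full. It lies in $D_j$, because $\R^d\setminus D_j$ is connected and unbounded. The complements of two disjoint full compact sets are connected and cover $\R^d$, so the union of the two sets is full. By induction, $K_1\cup\cdots\cup K_k$ is a full compact subset of $D_1\cup\cdots\cup D_k$ which contains $K$.

\begin{thebibliography}{99}

\bibitem{ArmitageGardiner}
D. H. Armitage and S. J. Gardiner, \emph{Classical Potential Theory}, Springer, London, 2001.

\bibitem{ABR}
S. Axler, P. Bourdon, and W. Ramey, \emph{Harmonic Function Theory}, second ed., Graduate Texts in Mathematics, vol. 137, Springer, New York, 2001.

\bibitem{BJJ}
T. Banakh, E. Jab{\l}o\'nska, and W. Jab{\l}o\'nski, The continuity of additive and convex functions which are upper bounded on non-flat continua in $\R^n$, \emph{Topol. Methods Nonlinear Anal.} \textbf{54} (2019), 247--256.

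\bibitem{Banaszczyk}
W. Banaszczyk, \emph{Additive Subgroups of Topological Vector Spaces}, Lecture Notes in Mathematics, vol. 1466, Springer, Berlin, 1991.

\bibitem{BeckFiala}
J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} \textbf{3} (1981), 1--8.

\bibitem{Borodin2014}
P. A. Borodin, Density of a semigroup in a Banach space, \emph{Izv. Math.} \textbf{78} (2014), 1079--1104.

\bibitem{Borodin2016}
P. A. Borodin, Approximation by simple partial fractions with constraints on the poles. II, \emph{Sb. Math.} \textbf{207} (2016), 331--341.

\bibitem{BorodinShklyaev}
P. A. Borodin and K. S. Shklyaev, Density of quantized approximations, \emph{Russian Math. Surveys} \textbf{78} (2023), 797--851.

\bibitem{ChuiKorevaar}
C. K. Chui and J. Korevaar, Potentials of families of unit masses on disjoint Jordan curves, in \emph{Abstract Spaces and Approximation (Oberwolfach, 1968)}, Birkh\"auser, Basel, 1969, pp. 338--350.

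\bibitem{ChuiZhong}
C. K. Chui and L. Zhong, Order of uniform approximation by polynomial interpolation in the complex plane and beyond, arXiv:2209.07101, 2022.

\bibitem{Kane}
D. M. Kane, Small designs for path-connected spaces and path-connected homogeneous spaces, \emph{Trans. Amer. Math. Soc.} \textbf{367} (2015), 6387--6414; arXiv:1112.4900.

\bibitem{Korevaar}
J. Korevaar, Asymptotically neutral distributions of electrons and polynomial approximation, \emph{Ann. of Math.} (2) \textbf{80} (1964), 403--410.

\bibitem{KorevaarMeyers}
J. Korevaar and J. L. H. Meyers, Logarithmic convexity for supremum norms of harmonic functions, \emph{Bull. London Math. Soc.} \textbf{26} (1994), 353--362.

\bibitem{KorevaarMonterie}
J. Korevaar and M. A. Monterie, Approximation of the equilibrium distribution by distributions of equal point charges with minimal energy, \emph{Trans. Amer. Math. Soc.} \textbf{350} (1998), 2329--2348.

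\bibitem{Landkof}
N. S. Landkof, \emph{Foundations of Modern Potential Theory}, Springer, Berlin, 1972.

\bibitem{MacLane}
G. R. MacLane, Polynomials with zeros on a rectifiable Jordan curve, \emph{Duke Math. J.} \textbf{16} (1949), 461--477.

\bibitem{MorreyNirenberg}
C. B. Morrey, Jr. and L. Nirenberg, On the analyticity of the solutions of linear elliptic systems of partial differential equations, \emph{Comm. Pure Appl. Math.} \textbf{10} (1957), 271--290.

\bibitem{Piele1973}
D. T. Piele, Asymptotically neutral families in $E^3$, \emph{SIAM J. Math. Anal.} \textbf{4} (1973), 260--268.

\bibitem{Piele1974}
D. T. Piele, An approximation of harmonic functions in $E^3$ by potentials of unit charges, \emph{SIAM J. Math. Anal.} \textbf{5} (1974), 563--568.

\end{thebibliography}
\end{document}
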